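# A Converse to the Cramér–Rao Inequality in General Models and Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cramér–Rao bound for variance and the Wasserstein–Cramér–Rao bound for sensitivity both come from restricting a statistical model to a curve. We prove that the inequalities obtained from curves are the only obstruction to stable estimation. The result covers vector estimands, every continuous Riemannian geometry, and every identifiable, weakly continuous model with a σ-compact parameter space, of finite or infinite dimension. On a compact model, a continuous matrix field uniformly bounds the asymptotic instability of some consistent estimator if and only if it satisfies the one-dimensional inequalities. In general, a bound which satisfies them and can itself be estimated consistently is attained at every point, and we characterize all bounds that are attainable pointwise. No densities, scores or transport maps are required. Consequences include attainment of the Wasserstein–Cramér–Rao bound with no further smoothness assumptions, an exact formula for the limiting minimax risk under an instability budget, and the optimal stability under noise of fixed size when the noise can be detected.

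## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. observations in $\mathbb R^d$ from an unknown member of a model $\{P_\theta:\theta\in\Theta\}$, and let $T_n$ estimate $\chi(\theta)$. The variance of $T_n$ measures how far it moves when the data are redrawn. García Trillos, Jaffe and Sen [11] study how far it moves under infinitesimal noise, as measured by the *sensitivity*
$$\mathbb S_\theta(T_n)=\mathbb E_\theta\sum_{i=1}^n|\nabla_{x_i}T_n|^2 .$$
In a smooth one-parameter model, an unbiased estimator has sensitivity at least $\chi'(\theta)^2/(nJ(\theta))$, where $J$ is the Wasserstein information. They construct consistent estimators that reach this bound under additional hypotheses. They close by proposing a wider program: for other geometries, find the corresponding instability, the corresponding information, and a way to attain the bound.

A lower bound of this kind needs only a curve in the model, so it is available in great generality. The converse is the difficult direction, because one estimator must serve all curves through all points at once. Stein [23] proposed that the hardest one-dimensional submodel should determine the difficulty of a problem. For mean squared error this principle can fail completely [20]. We show that for instability it is a theorem.

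### 1.1 Illustrative Examples

Details are in Appendix A.

**Example 1.1 (exact unbiasedness is too restrictive).** There is an analytic one-parameter family on $[0,1]$ whose Wasserstein–Cramér–Rao bound at $\theta=0$ is $4\pi^2/5$, but in which every unbiased estimator has $n\mathbb S_0(T_n)\ge\pi^2$ for every $n$. A general converse must therefore allow vanishing bias, as does the asymptotic theory of [11].

**Example 1.2 (constrained mean).** Let $P_\theta=\mathcal N(\theta,I_2)$ with $\theta$ in a compact set $\Theta\subset\mathbb R^2$. If $\Theta$ is the Koch curve, then $\theta$ can be estimated with variance $o(1/n)$ uniformly. If $\Theta=C\times[0,1]$ for a Cantor set $C$, the optimal rescaled covariance is $\operatorname{diag}(0,1)$, even when $\Theta$ has positive area. The same statements hold for sensitivity. Only the rectifiable curves in $\Theta$ matter.

**Example 1.3 (nonparametric functionals).** Over bounded densities $p$ on $[0,1]$, no estimator of $\int p^2$ converges at a polynomial rate [20]. Nevertheless, the information bound for its variance is attained at every $p$. Likewise, the differential entropy has a consistent estimator whose rescaled sensitivity is asymptotically at most the Fisher information $\int|\nabla p|^2/p$, at every $p$ with finite entropy and variance.

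### 1.2 Summary of Results

We address three questions.

1. Which measures of instability have a Cramér–Rao theory?
2. When can the resulting bound be attained?
3. What happens when the perturbation is not infinitesimal?

For the first question, we describe a geometry by seminorms $\|f\|_\theta$ on test functions. Every geometry carries a measure of instability $\mathbb U_\theta$ (Proposition 3.2); Table 1 lists examples. The information of a curve $t\mapsto\theta_t$ is its squared speed $v(t)^2$. By Theorem 4.1, if $\Sigma(\theta)/n$ is to be a uniform asymptotic bound on the instability, then along every curve
$$\Sigma(\theta_t)\succeq\frac{\dot\chi_t\dot\chi_t^{\top}}{v(t)^2},\qquad \dot\chi_t=\frac{d}{dt}\chi(\theta_t).\tag{1.1}$$

| variation of the data | instability | $\lVert f\rVert_\theta^2$ |
|---|---|---|
| redraw the sample | variance | $\operatorname{Var}_\theta f$ (Fisher–Rao) |
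| infinitesimal noise | sensitivity | $P_\theta\lvert\nabla f\rvert^2$ (Wasserstein) |
| infinitesimal noise with covariance $B(x)$ | weighted sensitivity | $P_\theta(\nabla f^\top B\nabla f)$ |
| move one point by a kernel $\kappa$ | sum of mean squared changes | $\iint(f(y)-f(x))^2\kappa(x,dy)P_\theta(dx)$ |
| measure the same units again with noise | variance given the clean data | see Section 6 |

*Table 1. Some Riemannian geometries. Here $B$ is bounded, continuous and possibly singular, and $\kappa$ is weakly continuous.*

Our main results answer the second question. On a compact model, (1.1) is sufficient as well as necessary (Theorem 5.1). On a σ-compact model, if $\chi$ and $\Sigma$ can be estimated consistently and satisfy (1.1), then one estimator attains $\Sigma$ at every $\theta$ (Theorem 5.2). Theorem 5.3 characterizes the pointwise attainable bounds with no regularity assumed of either $\chi$ or the bound. The estimators are polynomials in sample means.

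For the third question, Theorem 6.1 treats the $\varepsilon$-sensitivity of [11] over all measurable estimators. The Wasserstein geometry gives the exact answer for $\varepsilon=o(n^{-1/2})$. A different explicit geometry gives it for fixed $\varepsilon$, when noisy and clean laws are distinct.

These theorems concern instability and consistency. They give no rate for the bias, and Example 1.3 shows that no polynomial rate is possible in this generality.

### 1.3 Related Literature

The Wasserstein information and its lower bound were developed in [14, 2, 11]. In parametric models, attainment is known under regularity conditions for projection and one-step estimators [11]. It is also known for $Z$-estimators in the Hellinger–Kantorovich geometries [13], which combine variance and sensitivity. Those constructions are explicit, and [13] also proves asymptotic normality, which we do not. Transport-based sensitivity of estimands is studied in [18], and rates in stability–accuracy tradeoffs in [6].

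For variance, exact forms of Stein's principle are known for linear functionals on convex Gaussian models [8, 16], and general lower bounds are in [7]. We know of no earlier converse for nonlinear estimands on general models, even for variance.

The analytic ideas have several sources. Upper gradients are from [12]. Scalar functions with square-integrable upper gradients can be approximated in energy by Lipschitz functions [4, 21], and on Wasserstein space by cylinder functions [9]. The upper bound in our Corollary 5.7 is close to the latter result. The combination of Hahn–Banach duality with a decomposition into curves is used in [10, 17] and goes back to work of Havin and Smirnov; see [22]. Differentiation along such decompositions appears in [1], and our treatment of Baire functions follows an idea in [19]. What the statistical problem requires beyond these works is an approximation that is vector-valued, respects a matrix bound at every point, and allows degenerate geometries. This is Proposition 5.4.

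**Organization.** Sections 2–4 introduce geometries, instabilities and the lower bound. Section 5 contains the converse and its consequences, and Section 6 treats noise of positive size. Examples are in Appendix A and proofs in Appendix B.

**Notation.** Write $Pf=\int f\,dP$, let $\bar P_n$ be the empirical measure, and set $0\cdot\infty=0$. We abbreviate lower semicontinuous to l.s.c. A function is *Baire-one* if it is a pointwise limit of a sequence of continuous functions.

Let $\mathcal C_n$ be the space of bounded $C^1$ functions on $(\mathbb R^d)^n$ with bounded gradient. Write $f_l\rightsquigarrow f$ if $f_l$ and $\nabla f_l$ are uniformly bounded and converge locally uniformly to $f$ and $\nabla f$.

A *polynomial functional* is $F(P)=q(Pf_1,\dots,Pf_m)$, with $q$ a polynomial map and $f_j\in C_c^\infty(\mathbb R^d)$. We write
$$F(\theta)=F(P_\theta),\qquad dF(\theta)=\sum_j\partial_jq(P_\theta f_1,\dots,P_\theta f_m)\,f_j ,$$
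and call $F(\bar P_n)$ a *polynomial estimator*.

## 2. Geometric Background

Throughout, $\Theta$ is a metrizable space that is a countable union of compact sets, and $\theta\mapsto P_\theta$ is injective and weakly continuous. The estimand is a map $\chi:\Theta\to\mathbb R^k$. For example, $\Theta$ may be an open or closed subset of $\mathbb R^p$, or any countable union of weakly closed subsets of the space $\mathcal P_2(\mathbb R^d)$ of laws with finite variance.

**Definition 2.1.** A *geometry* is a family of seminorms $\|\cdot\|_\theta$ on $\mathcal C_1$, vanishing on constants, such that $\|f_l\|_{\theta_l}\to\|f\|_\theta$ whenever $\theta_l\to\theta$ and $f_l\rightsquigarrow f$. It is *Riemannian* if each seminorm comes from a positive semidefinite bilinear form.

Continuity at $f=0$ implies, for compact $K\subseteq\Theta$,
$$\sup_{\theta\in K}\|f\|_\theta\le C_K(\|f\|_\infty+\|\nabla f\|_\infty).\tag{2.1}$$

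**Definition 2.2.** A *submodel with speed $v$* is a continuous path $(\theta_t)_{0\le t\le1}$ in $\Theta$, together with an integrable Borel function $v\ge0$, such that
$$|P_{\theta_t}f-P_{\theta_s}f|\le\int_s^t\|f\|_{\theta_r}v(r)\,dr\qquad(f\in\mathcal C_1,\ s\le t).\tag{2.2}$$
The square of the least admissible speed is the *information* of the submodel.

Submodels can be restricted, reversed and concatenated. By injectivity, a submodel is constant on any interval where $\int v=0$.

Let $W_2$ be the Wasserstein distance and $d_{\rm H}^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ the squared Hellinger distance.

**Lemma 2.3.**

(a) If $\|f\|_\theta^2=P_\theta|\nabla f|^2$ and all $P_\theta$ lie in $\mathcal P_2$, then (2.2) is equivalent to $W_2(P_{\theta_s},P_{\theta_t})\le\int_s^tv$ for all $s\le t$.

(b) If $\|f\|^2_\theta=\operatorname{Var}_\theta f$, then (2.2) implies $2d_{\rm H}(P_{\theta_s},P_{\theta_t})\le\int_s^tv$.

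**Definition 2.4.** Let $K\subseteq\Theta$. A Borel function $g:K\times\mathbb R^k\to[0,\infty]$, which is an extended seminorm in its second argument, is an *upper gradient of $\chi$ on $K$* if
$$|\lambda^\top(\chi(\theta_1)-\chi(\theta_0))|\le\int_0^1g(\theta_t,\lambda)\,v(t)\,dt$$
for all $\lambda$ and all submodels in $K$. A field $\Sigma$ of positive semidefinite matrices *satisfies the Cramér–Rao inequalities on $K$* if $(\lambda^\top\Sigma(\theta)\lambda)^{1/2}$ is an upper gradient of $\chi$ on $K$.

This is the integrated form of (1.1). For $k=1$ we write $g(\theta)=g(\theta,1)$.

We use the stationary case of the following superposition principle.

**Theorem 2.5 (Ambrosio–Trevisan [5, Theorem 7.1]).** Let $\hat{\mathfrak m}$ be a finite Borel measure on $\mathbb R^{\mathbb N}$, and let $c:\mathbb R^{\mathbb N}\to\mathbb R^{\mathbb N}$ be Borel with each coordinate in $L^1(\hat{\mathfrak m})$. Suppose $\int c\cdot\nabla H\,d\hat{\mathfrak m}=0$ for every bounded $C^1$ function $H$ of finitely many coordinates with bounded gradient. Then there is a measure on $C([0,1];\mathbb R^{\mathbb N})$ whose marginal at every time is $\hat{\mathfrak m}$. It is concentrated on paths with absolutely continuous coordinates that solve $\dot y_t=c(y_t)$ for almost every $t$.

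## 3. Instability of Estimators

For $T\in\mathcal C_n$, the first variation of its mean is
$$\psi_{\theta,T}(x)=\sum_{i=1}^n\mathbb E_\theta\,T(X_1,\dots,X_{i-1},x,X_{i+1},\dots,X_n).$$

**Definition 3.1.** An *instability* for a geometry assigns to each $n$ and $\theta$ a squared seminorm $\mathbb U_\theta$ on $\mathcal C_n$, Borel in $\theta$, such that:

- **(U1)** $n\mathbb U_\theta(T)\ge\|\psi_{\theta,T}\|_\theta^2$.
- **(U2)** For each scalar polynomial functional $F$, we have $n\mathbb U_\theta(F(\bar P_n))\to\|dF(\theta)\|_\theta^2$ uniformly on compact sets.

Condition (U1) is a Hájek projection inequality, and (U2) is the delta method. A vector estimator $T$ is assessed through the numbers $\mathbb U_\theta(\lambda^\top T)$, which encode its covariance or cosensitivity matrix in the two basic cases.

**Proposition 3.2.**

(a) Every geometry has the instability
$$\mathbb U_\theta(T)=\sum_{i=1}^n\mathbb E_\theta\|T(X_1,\dots,X_{i-1},\,\cdot\,,X_{i+1},\dots,X_n)\|_\theta^2 .$$

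(b) Let $Q_\theta$ be a coupling of $P_\theta$ with itself, weakly continuous in $\theta$, and let the pairs $(X_i,X_i')$ be i.i.d. with law $Q_\theta$. Then
$$\mathbb U_\theta(T)=\tfrac12\mathbb E|T(X_1',\dots,X_n')-T(X_1,\dots,X_n)|^2$$
is an instability for the Riemannian geometry $\|f\|_\theta^2=\frac12\int(f(y)-f(x))^2dQ_\theta$.

Part (a) gives the sensitivity and the next two rows of Table 1. The independent coupling in (b) gives the variance. Positive linear combinations of instabilities are instabilities for the same combinations of the squared seminorms, so the Hellinger–Kantorovich geometries are included.

## 4. Cramér–Rao Lower Bound for Instability

**Theorem 4.1.** For $T\in\mathcal C_n^k$, the function $\|\psi_{\theta,\lambda^\top T}\|_\theta$ is a continuous upper gradient of $\theta\mapsto\mathbb E_\theta T$. Hence $(n\mathbb U_\theta(\lambda^\top T))^{1/2}$ is also an upper gradient.

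For the usual instabilities, less smoothness suffices.

**Lemma 4.2.** Let $T$ be bounded and scalar. Then $(n\mathbb U_\theta(T))^{1/2}$ is an upper gradient of $\mathbb E_\theta T$ in each of these cases:

- $\mathbb U$ is the sensitivity, and either $T$ is $C^1$, or $T$ is locally Lipschitz and all $P_\theta$ have Lebesgue densities.
- $\mathbb U$ comes from a coupling, and either $T$ is continuous, or $T$ is Borel and all $P_\theta$ have Lebesgue densities.

## 5. Asymptotic Efficiency

Fix a geometry and an instability for it. In this section, **either the geometry is Riemannian or $k=1$**. A sequence $T_n\in\mathcal C_n^k$ is *asymptotically unbiased* if $\mathbb E_\theta T_n\to\chi(\theta)$ for every $\theta$.

### 5.1 The Converse

**Theorem 5.1 (uniform converse).** Let $\Theta$ be compact, and let $\chi$ and the positive semidefinite field $\Sigma$ be continuous. The following are equivalent.

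(a) $\Sigma$ satisfies the Cramér–Rao inequalities on $\Theta$.

(b) Some asymptotically unbiased sequence satisfies, uniformly in $\theta$ and $|\lambda|=1$,
$$n\mathbb U_\theta(\lambda^\top T_n)\le\lambda^\top\Sigma(\theta)\lambda+o(1).\tag{5.1}$$

(c) Some sequence of polynomial estimators satisfies (5.1) and $\sup_\theta\mathbb E_\theta|T_n-\chi(\theta)|^2\to0$.

**Theorem 5.2 (attainment at every point).** Let $\chi$ and $\Sigma$ be Baire-one. Suppose that $\Sigma$ satisfies the Cramér–Rao inequalities on each member of an increasing sequence of compact sets covering $\Theta$. Then there are polynomial estimators such that, for all $\theta$ and $\lambda$,
$$\mathbb E_\theta|T_n-\chi(\theta)|^2\to0,\qquad\limsup_{n\to\infty}n\mathbb U_\theta(\lambda^\top T_n)\le\lambda^\top\Sigma(\theta)\lambda .$$

**Theorem 5.3 (all pointwise attainable bounds).** Let $\chi$, $A\subseteq\Theta$ and $\sigma:A\times\mathbb R^k\to[0,\infty)$ be arbitrary. The following are equivalent.

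(a) Some asymptotically unbiased sequence satisfies $\limsup_nn\mathbb U_\theta(\lambda^\top T_n)\le\sigma(\theta,\lambda)^2$ on $A\times\mathbb R^k$.

(b) The estimand $\chi$ is Baire-one, and there are compact sets $K_j\uparrow\Theta$ and l.s.c. upper gradients $g_j$ of $\chi$ on $K_j$ such that $\limsup_jg_j\le\sigma$ on $A\times\mathbb R^k$.

When these hold, the $T_n$ may be taken polynomial, with $\mathbb E_\theta|T_n-\chi(\theta)|^2\to0$ for every $\theta\in\Theta$.

Taking $A=\emptyset$ shows that the Baire-one functions are exactly those that are consistently estimable by smooth estimators. So Theorem 5.2 asks only that the estimand and its bound be estimable. In a semiparametric model, it does not ask for an estimator of the efficient influence function.

*Remark (other estimators).* For the sensitivity and for couplings, Theorem 5.1(b) may be weakened to allow any estimators that are consistent in probability, bounded or not, with the regularity in Lemma 4.2. Theorem 5.3(a) may allow any $C^1$ estimators that are consistent in probability. See Appendix B.3.

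### 5.2 Approximation by Polynomial Functionals

All three theorems rest on the following deterministic statement.

**Proposition 5.4.** Let $K$ be compact, and let $\phi:K\to\mathbb R^k$ be bounded and Borel with an l.s.c. upper gradient $g$. Put $G(\theta)=\sup_{|\lambda|=1}g(\theta,\lambda)$. Let $h_1,h_2,\dots$ be uniformly bounded continuous maps on $K$ with $\limsup_l|h_l-\phi|\le r$ pointwise.

Then for every $\delta>0$ there are a polynomial functional $F$ and a convex combination $h$ of the $h_l$ such that $\sup_K|F-h|\le r+\delta$ and
$$\|\lambda^\top dF(\theta)\|_\theta\le g(\theta,\lambda)+\delta(1+G(\theta))|\lambda|\qquad(\theta\in K,\ \lambda\in\mathbb R^k).\tag{5.2}$$

*Sketch of proof.* The constraint (5.2) is convex. If approximation fails, duality produces $k$ flows on $K$ whose sources detect the failure. Every linear combination of these flows decomposes into submodels, so $\phi$ has a derivative along it that is bounded by $g$. These derivatives form a linear map on the span of the flows. Orthogonal projection extends this map without increasing its norm, which shows that the flows cannot detect a failure. The projection is the only use of the Riemannian hypothesis.

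### 5.3 Consequences

**Corollary 5.5 (the slope is attainable).** Let $\rho=W_2$ for the sensitivity, with all $P_\theta\in\mathcal P_2$, or let $\rho=2d_{\rm H}$ for the variance. Suppose $\chi$ is continuous and $\theta\mapsto P_\theta$ is $\rho$-continuous. Define
$$\sigma(\theta,\lambda)=\limsup_{\theta'\to\theta}\frac{|\lambda^\top(\chi(\theta')-\chi(\theta))|}{\rho(P_\theta,P_{\theta'})},$$
with $\sigma=0$ at isolated points. Then one consistent sequence satisfies $\limsup_nn\mathbb U_\theta(\lambda^\top T_n)\le\sigma(\theta,\lambda)^2$ at every $\theta$ where $\sigma(\theta,\cdot)$ is finite.

In particular, let $\Theta\subseteq\mathbb R^p$ be open and $\chi$ differentiable, and suppose that for all $\theta$ and $h$,
$$W_2^2(P_\theta,P_{\theta+th})=t^2h^\top J(\theta)h+o(t^2),\tag{5.3}$$
with $J$ locally bounded and invertible. Then, for every $\theta$ and $\lambda$,
$$\limsup_nn\mathbb S_\theta(\lambda^\top T_n)\le\lambda^\top D\chi(\theta)J(\theta)^{-1}D\chi(\theta)^\top\lambda .$$

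Condition (5.3) follows from differentiability in the Wasserstein sense as defined in [11]. Thus, given identifiability, the hypotheses of the lower bound in [11] already suffice to attain it, in every dimension. Here we bound the sensitivity itself, whereas [11] studies convergence in probability of the sum inside the expectation.

Let $\rho_\Theta(\theta,\theta')\in[0,\infty]$ be the infimum of $\int_0^1v$ over submodels joining $\theta$ to $\theta'$.

**Corollary 5.6 (risk under an instability budget).** Let $\Theta$ be compact, let $\chi$ be scalar and continuous, and let $L>0$. Then
$$\lim_{n\to\infty}\ \inf_{\substack{T\in\mathcal C_n\\ \sup_\theta n\mathbb U_\theta(T)\le L^2}}\ \sup_\theta\big(\mathbb E_\theta|T-\chi(\theta)|^2\big)^{1/2}=\frac12\sup_{\theta,\theta'}\big\{\chi(\theta)-\chi(\theta')-L\rho_\Theta(\theta,\theta')\big\}.$$

This has the form of the modulus formulas in [8, 16], but needs neither linearity of $\chi$ nor convexity of the model.

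**Corollary 5.7 (average instability).** Let $\Theta$ be compact, let $\chi$ be scalar and continuous, and let $\pi$ be any Borel probability measure on $\Theta$. Then
$$\min_{(T_n)}\ \liminf_{n\to\infty}\int n\mathbb U_\theta(T_n)\,d\pi=\inf_g\int g^2\,d\pi,$$
where $(T_n)$ ranges over asymptotically unbiased sequences and $g$ over upper gradients of $\chi$.

The right side is the Newtonian Sobolev energy of $\chi$ on the model.

### 5.4 Super-Efficiency

The Hodges-type estimator in [11] beats the sensitivity bound at one point. Theorem 5.3 identifies every set on which this can happen.

**Corollary 5.8.** Suppose (5.3) holds on an open interval, with $J$ continuous and positive, and let $\chi(\theta)=\theta$. For $A\subseteq\Theta$, the following are equivalent.

(a) $A$ is meagre.

(b) Some asymptotically unbiased sequence has $n\mathbb S_\theta(T_n)\to0$ on $A$.

(c) Some asymptotically unbiased sequence has $\limsup_nn\mathbb S_\theta(T_n)<1/J(\theta)$ on $A$.

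Meagre sets can have full Lebesgue measure, in contrast with Le Cam's theorem for mean squared error.

The corollary also shows that the hypothesis on $\Sigma$ in Theorem 5.2 cannot be dropped. Let $\Sigma$ vanish on a dense $G_\delta$ null set and equal $1/J$ elsewhere. It satisfies the Cramér–Rao inequalities, since a Lipschitz path in $\mathbb R$ has zero derivative at almost every time it spends in a null set. By the corollary, it is not attainable.

## 6. Noise of Positive Size

Let $X=(X_1,\dots,X_n)$, and let $Z$ be an independent standard Gaussian vector of the same dimension. The $\varepsilon$-sensitivity of [11] is
$$\mathbb S_{\theta,\varepsilon}(T)=\varepsilon^{-2}\,\mathbb E_\theta|T(X+\varepsilon Z)-T(X)|^2 .$$
Put $P_\theta^\varepsilon=P_\theta*\mathcal N(0,\varepsilon^2I_d)$. Call $\Sigma$ *attainable at noise levels $\varepsilon_n$* if some sequence of Borel estimators, consistent in probability at each $\theta$, satisfies (5.1) with $\mathbb S_{\theta,\varepsilon_n}$ in place of $\mathbb U_\theta$.

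**Theorem 6.1.** Let $\Theta$ be compact, and let $\chi$ and $\Sigma$ be continuous.

(a) If $\varepsilon_n=o(n^{-1/2})$, then $\Sigma$ is attainable if and only if it satisfies the Cramér–Rao inequalities in the Wasserstein geometry. Necessity holds for every bounded sequence $\varepsilon_n$.

(b) Let $\varepsilon_n=\varepsilon$ be fixed, and suppose that no $P_\theta^\varepsilon$ belongs to the original model. Then $\Sigma$ is attainable if and only if it satisfies the Cramér–Rao inequalities for the model $\{P_\theta^\varepsilon\}$ in the geometry
$$\|f\|_\theta^2=\varepsilon^{-2}\int\operatorname{Var}\big(f(x+\varepsilon Z_1)\big)\,dP_\theta(x).\tag{6.1}$$

The hypothesis in (b) holds, for example, if no $P_\theta$ has a smooth positive density. The attaining estimator first tests whether its input has been perturbed.

## 7. Conclusion

For any notion of instability satisfying a projection inequality and a delta method, the attainable asymptotic bounds are determined by the curves in the model. This answers the closing questions of [11] for the geometries of Definition 2.1. It also locates the failure of Stein's principle in examples such as [20] in the bias.

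Three problems remain outside our results. Proposition 5.4 does not bound the degree of the polynomial or the number of test functions. We do not treat vector estimands in non-Riemannian geometries. For noise levels between the two regimes of Theorem 6.1, we prove only the lower bound.

## Appendix A. Examples

**A.1 Exact unbiasedness.** Let $a_j(x)=\sqrt2\cos(j\pi x)$ and $A_j(x)=\int_0^xa_j$. For $|\theta|<1/10$, take the density $p_\theta=1+\theta a_1+(e^\theta-1)a_2$ on $[0,1]$. The quantile formula for $W_2$ gives
$$J(\theta)=\int_0^1\frac{(A_1+e^\theta A_2)^2}{p_\theta},\qquad J(0)=\frac5{4\pi^2}.$$

Let $T_n$ be locally Lipschitz and unbiased for $\theta$; the statistic $\bar P_na_1$ is one example. The mean of $T_n$ is a polynomial in $(\theta,e^\theta-1)$. Since $e^\theta$ is transcendental, this polynomial is identically its first variable. Hence $\psi=\psi_{0,T_n}$ satisfies
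$$1=\int\psi a_1=-\int\psi'A_1\le\pi^{-1}\|\psi'\|_{L^2}\le\pi^{-1}(n\mathbb S_0(T_n))^{1/2}.$$
Corollary 5.5 gives a consistent estimator with $\limsup_n n\mathbb S_0\le4\pi^2/5$.

**A.2 Constrained mean.** Here $W_2(P_\theta,P_{\theta'})=|\theta-\theta'|$, and $2d_{\rm H}$ is asymptotic to this as $\theta'\to\theta$. By Lemma 2.3, in either geometry a submodel is an absolutely continuous path with $v\ge|\dot\theta|$. Conversely, such paths satisfy (2.2) by Cauchy–Schwarz. The Koch curve contains no nonconstant path of this kind, and those in $C\times[0,1]$ are vertical. Now apply Theorem 5.1.

**A.3 The quadratic functional.** The sets $K_j=\{p\le j\}$ of densities on $[0,1]$ are weakly compact. Put
$$\chi=\int p^2,\qquad\Sigma=4\Big(\int p^3-\chi^2\Big).$$
Both are Baire-one, by mollification. Let $\kappa_h$ be a smooth symmetric approximate identity. Theorem 4.1, applied to $T=\kappa_h(X_1-X_2)$, shows that $2(\operatorname{Var}_p(\kappa_h*p))^{1/2}$ is an upper gradient of $\mathbb E_pT$. Let $h\to0$ and use dominated convergence on $K_j$. Then $\Sigma$ satisfies the Cramér–Rao inequalities on $K_j$, and Theorem 5.2 applies.

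**A.4 Entropy.** Let $\Theta$ consist of the densities in $\mathcal P_2$ for which $\chi=\int p\log p$ is finite. The sets $K_j=\{\int|x|^2p\le j,\ \chi\le j\}$ are weakly compact, and $\chi$ is l.s.c. on each. Preimages of open sets are therefore $F_\sigma$, so $\chi$ is Baire-one.

The Fisher information $\mathcal I$ is weakly l.s.c., and $\sqrt{\mathcal I}$ is an upper gradient of $\chi$ along $W_2$-absolutely continuous curves [3, Corollary 2.4.10 and Section 10.4]. Theorem 5.3 gives the claim in Example 1.3. Equality holds in (1.1) along the heat flow, so the bound cannot be improved uniformly by a constant factor.

## Appendix B. Proofs of Results

Fix a subspace $\mathcal E\subset C_c^\infty(\mathbb R^d)$ with a countable basis $f_1,f_2,\dots$, dense in $C_c^1$ for the $C^1$ norm. Using cutoffs, every element of $\mathcal C_1$ is a $\rightsquigarrow$-limit of elements of $\mathcal E$. By (2.1) and dominated convergence, it suffices to check (2.2) on $\mathcal E$.

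The continuous injection $\theta\mapsto(P_\theta f_j)_j$ identifies each compact $K\subseteq\Theta$ with a compact subset of $\mathbb R^{\mathbb N}$.

We also use the following fact. If $T\in\mathcal C_n$ and $Q_l\to Q$ weakly on $(\mathbb R^d)^{n-1}$, then
$$\int T(\cdot,y)\,dQ_l(y)\rightsquigarrow\int T(\cdot,y)\,dQ(y).\tag{B.1}$$
This holds because $\delta_{x_l}\otimes Q_l\to\delta_x\otimes Q$ weakly whenever $x_l\to x$.

### B.1 Proofs from Sections 2–4

Along a submodel, write $P_t=P_{\theta_t}$.

**Proof of Lemma 2.3.** (a) Assume (2.2). For almost every $t$, the map $f\mapsto\frac d{dt}P_tf$ is defined on $\mathcal E$ and bounded by $v(t)\|\nabla f\|_{L^2(P_t)}$. The Riesz theorem gives a field $V_t$ with $\|V_t\|_{L^2(P_t)}\le v(t)$ that solves the continuity equation. Gram–Schmidt on the $\nabla f_j$ makes it jointly measurable. By [3, Theorem 8.3.1], the existence of such a field is equivalent to the stated bound on $W_2$. Conversely, such a field gives (2.2) by Cauchy–Schwarz.

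(b) We use Hamilton–Jacobi duality, as in [15]. Pointwise maximization and approximation give
$$d_{\rm H}^2(P,Q)=\sup\Big\{Q\frac f{1+f}-Pf:\ f\in\mathcal C_1,\ \inf f>-1\Big\}.$$
It suffices to treat $[s,t]=[0,1]$ and $L=\int_0^1v>0$. Put $\ell(t)=L^{-1}\int_0^tv$ and $\varphi_t=f/(1+\ell(t)f)$, so that $\partial_t\varphi_t=-\dot\ell\varphi_t^2$. Sum (2.2) over partitions with vanishing mesh to get
$$P_1\varphi_1-P_0\varphi_0\le\int_0^1v(t)\Big((P_t\varphi_t^2)^{1/2}-L^{-1}P_t\varphi_t^2\Big)dt\le L^2/4.\qquad\square$$

**Proof of Proposition 3.2.** In both parts, $\mathbb U_\theta$ is a squared seminorm and is continuous in $\theta$.

(a) Jensen's inequality $\|\int T(\cdot,y)\,dQ\|_\theta\le\int\|T(\cdot,y)\|_\theta\,dQ$ holds for finitely supported $Q$, and extends to all $Q$ by (B.1). Together with Cauchy–Schwarz over $i$, it gives (U1).

For (U2), write $F(P)=q(Pf)$ with $f$ vector-valued, and put $s_i=n^{-1}\sum_{j\ne i}f(X_j)$. The $i$th section of $F(\bar P_n)$ is $q(s_i+f/n)$. The function
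$$n\big(q(s_i+f/n)-q(s_i)\big)-\nabla q(s_i)^\top f$$
has $C^1$ norm $O(1/n)$. By (2.1), uniformly on compact sets,
$$n\|q(s_i+f/n)\|_\theta=\|dF(\theta)\|_\theta+O(|s_i-P_\theta f|+1/n).$$
Square and take expectations.

(b) Write $T=\mathbb E T+\sum_ih_i(X_i)+R$, where $h_i(X_i)=\mathbb E[T\mid X_i]-\mathbb ET$. Both $R(X)$ and $R(X')$ have conditional mean zero given any one pair $(X_i,X_i')$. Hence $R(X')-R(X)$ and the $n$ differences $h_i(X_i')-h_i(X_i)$ are mutually orthogonal. It follows that
$$\mathbb U_\theta(T)\ge\sum_i\|h_i\|_\theta^2\ge n^{-1}\Big\|\sum_ih_i\Big\|_\theta^2=n^{-1}\|\psi_{\theta,T}\|_\theta^2 .$$

For (U2), expand $F(\bar P_n)=F(\theta)+(\bar P_n-P_\theta)\,dF(\theta)+R_n$, where $\mathbb ER_n^2=O(n^{-2})$ uniformly. The linear term has instability exactly $\|dF(\theta)\|_\theta^2/n$. $\square$

**Proof of Theorem 4.1.** Continuity follows from (B.1). Let $T$ be scalar, and define
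$$\psi_{s,t}(x)=\sum_i\int T(y,x,z)\,dP_t^{\otimes(i-1)}(y)\,dP_s^{\otimes(n-i)}(z).$$
Telescoping and (2.2) give
$$|P_t^{\otimes n}T-P_s^{\otimes n}T|=|(P_t-P_s)\psi_{s,t}|\le\int_s^t\|\psi_{s,t}\|_{\theta_r}v(r)\,dr .$$
The map $(s,t,r)\mapsto\|\psi_{s,t}\|_{\theta_r}$ is uniformly continuous on $[0,1]^3$, and $\psi_{r,r}=\psi_{\theta_r,T}$. Sum over a partition and let its mesh vanish. The last assertion follows from (U1). $\square$

**Proof of Lemma 4.2.** For a coupling, mollify $T$. The mollifications converge boundedly, either everywhere or Lebesgue almost everywhere. Their means and instabilities therefore converge boundedly, and Theorem 4.1 passes to the limit.

The same argument applies to the sensitivity when $T$ is globally Lipschitz, since the gradients also converge boundedly. In general, apply this case to $\zeta_RT$, where $0\le\zeta_R\le1$ is a smooth compactly supported cutoff with $\zeta_R\to1$ and $|\nabla\zeta_R|\le1/R$. Then use
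$$\mathbb S_\theta(\zeta_RT)^{1/2}\le\mathbb S_\theta(T)^{1/2}+\|T\|_\infty/R.\qquad\square$$

### B.2 Proof of Proposition 5.4

In this subsection, a polynomial is a polynomial in finitely many coordinates of $\mathbb R^{\mathbb N}\supset K$, so its differential takes values in $\mathcal E$. Identify a linear functional $b\in\mathcal E^*$ with the sequence $(b(f_j))_j$, and put
$$|b|_\theta=\sup\{b(f):f\in\mathcal E,\ \|f\|_\theta<1\}\in[0,\infty].$$
This is jointly l.s.c. When it is finite, $|b(f)|\le|b|_\theta\|f\|_\theta$.

**Lemma B.1 (differentiation along a flow).** Let $\mathfrak m$ be a finite measure and $\nu$ a finite signed measure on $K$. Let $b:K\to\mathcal E^*$ be Borel, and let $\varphi:K\to\mathbb R$ be bounded and Borel with upper gradient $\gamma$. Suppose that $\int(1+\gamma)|b|_\theta\,d\mathfrak m<\infty$ and that
$$\int H\,d\nu=\int b(dH)\,d\mathfrak m\quad\text{for all scalar polynomials }H.\tag{B.2}$$
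Then there is a unique $\partial_b\varphi\in L^1(\mathfrak m)$ such that, for all such $H$,
$$\int H\varphi\,d\nu=\int\big(\varphi\,b(dH)+H\,\partial_b\varphi\big)\,d\mathfrak m.\tag{B.3}$$
Moreover, $|\partial_b\varphi|\le\gamma|b|_\theta$ almost everywhere.

*Proof.* Following Smirnov [22], close the flow in one extra dimension. On $K\times[0,1]$, with last coordinate $a$, set
$$\hat{\mathfrak m}=\mathfrak m\otimes\delta_0+\mathfrak m\otimes\delta_1+|\nu|\otimes\mathrm{Leb},\qquad c=\begin{cases}(b,0),&a=1,\\(-b,0),&a=0,\\(0,-d\nu/d|\nu|),&0<a<1.\end{cases}$$
Every coordinate of $c$ is integrable, by (2.1). For a polynomial $\hat H(\theta,a)$, (B.2) gives
$$\int c\cdot\nabla\hat H\,d\hat{\mathfrak m}=\int\Big(\hat H(\theta,1)-\hat H(\theta,0)-\int_0^1\partial_a\hat H\,da\Big)d\nu=0 .$$
Polynomials are $C^1$-dense on finite-dimensional boxes, so Theorem 2.5 applies. It gives a measure $\eta$ on paths $(\theta_t,a_t)$. These paths stay in $K\times[0,1]$, since they are continuous and lie in this closed set at rational times.

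Put $v(t)=|b(\theta_t)|_{\theta_t}\mathbf 1\{a_t\in\{0,1\}\}$. By stationarity,
$$\iint_0^1(1+\gamma(\theta_t))v(t)\,dt\,d\eta=2\int(1+\gamma)|b|_\theta\,d\mathfrak m<\infty .$$
Thus almost every $(\theta_t)$ is a submodel with speed $v$. Along it, $\varphi(\theta_t)$ is absolutely continuous, with derivative bounded in absolute value by $\gamma(\theta_t)v(t)$.

For $Y_t=a_tH(\theta_t)\varphi(\theta_t)$, the product rule gives
$$\Big|Y_1-Y_0-\int_0^1\varphi(\theta_t)\frac d{dt}\big(a_tH(\theta_t)\big)dt\Big|\le\int_0^1a_t|H(\theta_t)|\gamma(\theta_t)v(t)\,dt .$$
Integrate against $\eta$. Since all time marginals equal $\hat{\mathfrak m}$, the term $Y_1-Y_0$ integrates to zero, and we obtain
$$\Big|\int H\varphi\,d\nu-\int\varphi\,b(dH)\,d\mathfrak m\Big|\le\int|H|\,\gamma|b|_\theta\,d\mathfrak m .$$
Hahn–Banach and $L^1$–$L^\infty$ duality give $\partial_b\varphi$ and its bound. Uniqueness holds because polynomials are dense in $C(K)$. $\square$

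Let $g^\delta$ be the right side of (5.2). Let $\mathcal F$ be the convex set of $\mathbb R^k$-valued polynomials satisfying (5.2). We claim that every finite $\mathbb R^k$-valued measure $\mu$ on $K$ satisfies
$$\int\phi\cdot d\mu\le S:=\sup_{F\in\mathcal F}\int F\cdot d\mu .\tag{B.4}$$
We may assume $S<\infty$. Since $0\in\mathcal F$, we have $S\ge0$.

**Step 1: construction of the flows.** For $w\in\mathcal E^k$, define
$$N_\theta(w)=\sup_{|\lambda|=1}\frac{\|\lambda^\top w\|_\theta}{g^\delta(\theta,\lambda)} .$$
This is a seminorm in $w$. It is bounded and upper semicontinuous in $\theta$, because $g^\delta$ is l.s.c. and at least $\delta$ on the compact unit sphere.

Consider finite sums $\omega=\sum_l\xi_lw_l$ with $\xi_l\in C(K)$ and $w_l\in\mathcal E^k$, under the seminorm $N(\omega)=\sup_\theta N_\theta(\omega(\theta))$. We have $\mathcal F=\{F:N(dF)\le1\}$, so homogeneity gives $|\int F\cdot d\mu|\le S\,N(dF)$ for every polynomial $F$. By Hahn–Banach, there is a linear functional $\Lambda$ with
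$$|\Lambda(\omega)|\le S\,N(\omega),\qquad\Lambda(dF)=\int F\cdot d\mu .$$

For each of the countably many basis vectors $w$ of $\mathcal E^k$, the map $\xi\mapsto\Lambda(\xi w)$ is a signed measure on $K$. Choose a finite measure $\mathfrak m$ dominating all of them. Their densities define Borel maps $b_1,\dots,b_k:K\to\mathcal E^*$ such that
$$\Lambda(\omega)=\int\langle b,\omega\rangle\,d\mathfrak m,\qquad\langle b,w\rangle:=\sum_ib_i(w_i).$$
In particular, each pair $(b_i,\mu_i)$ satisfies (B.2).

**Step 2: the cost of the flows.** Put $N_\theta^*(b)=\sup\{\langle b,w\rangle:N_\theta(w)<1\}$. We show that
$$\int N_\theta^*(b(\theta))\,d\mathfrak m\le S.\tag{B.5}$$
Enumerate the elements of $\mathcal E^k$ with rational coefficients as $w^1=0,w^2,\dots$. The sets $O_l=\{\theta:N_\theta(w^l)<1\}$ are open, and
$$\max_{l\le R}\mathbf 1_{O_l}\langle b,w^l\rangle\uparrow N_\theta^*(b)\quad\text{as }R\to\infty .$$
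For fixed $R$, partition $K$ into Borel sets $B_l\subseteq O_l$ on which $w^l$ attains this maximum. Choose compact sets $C_l\subseteq B_l$. Then choose continuous functions $0\le\xi_l\le1$ with disjoint supports contained in $O_l$.

Since $N(\sum_l\xi_lw^l)\le1$, we have $\sum_l\int\xi_l\langle b,w^l\rangle\,d\mathfrak m\le S$. Let $\xi_l\to\mathbf 1_{C_l}$, and then use inner regularity to replace $C_l$ by $B_l$. Monotone convergence in $R$ proves (B.5).

Where $G=\infty$, we have $N_\theta\equiv0$, so (B.5) forces $b=0$ almost everywhere on that set. We may therefore restrict $\mathfrak m$ to $\{G<\infty\}$. There, testing with $w$ having only one nonzero component gives $N_\theta^*(b)\ge\delta(1+G)|b_i|_\theta$. Hence
$$\int(1+G)|b_i|_\theta\,d\mathfrak m<\infty\qquad(1\le i\le k).\tag{B.6}$$

**Step 3: the derivative matrix.** By (B.6), Lemma B.1 defines a matrix field $M_{ji}=\partial_{b_i}\phi_j$. For $\alpha,\lambda\in\mathbb Q^k$, apply the lemma to the flow $b^\alpha=\sum_i\alpha_ib_i$, the measure $\sum_i\alpha_i\mu_i$ and the function $\lambda^\top\phi$. Identity (B.3) is bilinear, so uniqueness gives $\partial_{b^\alpha}(\lambda^\top\phi)=\lambda^\top M\alpha$. Therefore
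$$|\lambda^\top M(\theta)\alpha|\le g(\theta,\lambda)\,|b^\alpha(\theta)|_\theta\tag{B.7}$$
outside one null set. Fix a point $\theta$ outside this set at which $G$ and all $|b_i|_\theta$ are finite. By continuity, (B.7) holds there for all real $\alpha$ and $\lambda$. We claim that
$$\operatorname{tr}M(\theta)\le N_\theta^*(b(\theta)).\tag{B.8}$$
If $k=1$, this is immediate, because $N_\theta^*(b)=g^\delta(\theta,1)|b|_\theta$.

In the Riemannian case, let $\mathcal H$ be the Hilbert completion of $(\mathcal E,\|\cdot\|_\theta)$ modulo its null space. Regard the $b_i$ as elements of $\mathcal H$, and let $V$ be their span. By (B.7), the map $b^\alpha\mapsto(M\alpha)_j$ is a well-defined linear functional on $V$. Represent it by $z_j\in V$.

Since $\lambda^\top z\in V$, (B.7) gives $\|\lambda^\top z\|_{\mathcal H}\le g(\theta,\lambda)$ for all $\lambda$. Every $w\in\mathcal E^k$ sufficiently close to $z$ therefore satisfies
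$$N_\theta(w)\le\frac{G+\delta/2}{G+\delta}<1 .$$
Letting $w\to z$ yields $\operatorname{tr}M=\sum_i\langle b_i,z_i\rangle_{\mathcal H}\le N_\theta^*(b)$, which is (B.8).

Now take $H=1$ in (B.3), and apply (B.8) and (B.5):
$$\int\phi\cdot d\mu=\int\operatorname{tr}M\,d\mathfrak m\le S .$$
This proves (B.4).

**Step 4: separation.** Let $\Delta$ be the distance in $C(K;\mathbb R^k)$ between $\mathcal F$ and the convex hull of the $h_l$. If $\Delta>0$, Hahn–Banach gives a measure $\mu$ of total variation one such that
$$\int h_l\cdot d\mu\ge\sup_{F\in\mathcal F}\int F\cdot d\mu+\Delta\quad\text{for all }l.$$
By Fatou's lemma, the upper limit of the left side is at most $\int\phi\cdot d\mu+r$. Hence (B.4) gives $\Delta\le r$, which proves the proposition. $\square$

### B.3 Remaining Proofs from Section 5

For a fixed polynomial functional $F$ and compact $K$, we have
$$\sup_{\theta\in K}\mathbb E_\theta|F(\bar P_n)-F(\theta)|^2\to0,\qquad\sup_{\theta\in K,\,|\lambda|=1}\Big|\big(n\mathbb U_\theta(\lambda^\top F(\bar P_n))\big)^{1/2}-\|\lambda^\top dF(\theta)\|_\theta\Big|\to0.\tag{B.9}$$
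The first limit holds because the test functions are bounded. The second follows from (U2) and a finite net on the unit sphere, since both terms are uniformly bounded seminorms in $\lambda$.

Given functionals $F_j$ and compact sets $K_j$, choose $n_1<n_2<\cdots$ so that both quantities in (B.9) are at most $1/j$ for $(F_j,K_j)$ whenever $n\ge n_j$. The *diagonal estimator* is $T_n=F_j(\bar P_n)$ for $n_j\le n<n_{j+1}$. The $n_j$ may be taken to grow as fast as we wish.

**Proof of Theorem 5.1.** Clearly (c) implies (b). Under (b), apply Theorem 4.1 to $T_n$ along a fixed submodel and let $n\to\infty$. This gives (a).

Under (a), apply Proposition 5.4 with $\phi=h_l=\chi$, $r=0$, $g=(\lambda^\top\Sigma\lambda)^{1/2}$ and $\delta=1/j$. Since $G$ is bounded, the diagonal estimator satisfies (c). $\square$

**Proof of Theorem 5.3.** Assume (a). The means $\mathbb E_\theta T_n$ are continuous, so $\chi$ is Baire-one. Set
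$$g_j(\theta,\lambda)=\sup_{n\ge j}\|\psi_{\theta,\lambda^\top T_n}\|_\theta .$$
By Theorem 4.1, $g_j$ is l.s.c. and is an upper gradient of $\mathbb E_\theta T_n$ for every $n\ge j$. It is therefore an upper gradient of $\chi$. By (U1), $\lim_jg_j\le\sigma$ on $A\times\mathbb R^k$. This gives (b).

Assume (b), and choose continuous $h_l\to\chi$. Replace $K_j$ by $K_j\cap\{\sup_l|h_l|\le j\}$. These sets are compact and still increase to $\Theta$. On $K_j$, apply Proposition 5.4 to $\chi$, $g_j$ and the tail $(h_l)_{l\ge j}$, with $r=0$ and $\delta=1/j$.

The resulting $F_j$ is within $1/j$ on $K_j$ of a convex combination of this tail. Hence $F_j(\theta)\to\chi(\theta)$ for every $\theta$. Write $G_j=\sup_{|\lambda|=1}g_j$. For $\theta\in A$,
$$\limsup_jG_j(\theta)\le\sum_i\sigma(\theta,e_i)<\infty .$$
So (5.2) gives $\limsup_j\|\lambda^\top dF_j(\theta)\|_\theta\le\sigma(\theta,\lambda)$. The diagonal estimator has all the required properties. $\square$

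**Proof of Theorem 5.2.** Choose continuous $\Sigma_l\to\Sigma$. After symmetrizing and taking positive parts, we may assume that they are positive semidefinite. The functions $g_j=\sup_{l\ge j}(\lambda^\top\Sigma_l\lambda)^{1/2}$ are l.s.c. and decrease to $(\lambda^\top\Sigma\lambda)^{1/2}$. They are therefore upper gradients on the given compact sets, and Theorem 5.3 applies. $\square$

**Proof of the remark on other estimators.** Let $\tau$ be smooth and bounded, with $|\tau'|\le1$, and equal to the identity on a large interval. Composition with $\tau$ does not increase the sensitivity or a coupling instability. Apply Lemma 4.2 to $\tau(\lambda^\top T_n)$, whose mean converges to $\tau(\lambda^\top\chi)$, and then enlarge the interval. This handles Theorem 5.1.

For Theorem 5.3, use $g_j=\sup_{n\ge j}(n\mathbb U_\theta(\lambda^\top T_n))^{1/2}$, which is l.s.c. by the portmanteau theorem. Each coordinate $\chi_i=\lim_n\tan(\mathbb E_\theta\arctan T_{n,i})$ is Baire-one. $\square$

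**Proof of Corollary 5.5.** Fix a metric on $\Theta$. Let $g_j(\theta,\lambda)$ be the supremum of the quotient defining $\sigma$, over $\theta'\ne\theta$ at distance less than $1/j$ from $\theta$. Then $g_j$ is l.s.c., is an extended seminorm in $\lambda$, and decreases to $\sigma$.

Suppose that a piece $[s,t]$ of a submodel has diameter less than $1/j$. By Lemma 2.3, for every $r\in[s,t]$,
$$|\lambda^\top(\chi(\theta_t)-\chi(\theta_s))|\le g_j(\theta_r,\lambda)\int_s^tv .$$
Take the infimum over $r$ and sum over a fine partition. This shows that $g_j$ is an upper gradient, so Theorem 5.3 applies.

Under (5.3), the model has locally bounded metric derivative at every point of every segment. It is therefore locally Lipschitz in $W_2$. The functions $h\mapsto W_2(P_\theta,P_{\theta+th})/t$ are then equi-Lipschitz, so (5.3) holds uniformly over unit vectors $h$. Thus
$$\sigma(\theta,\lambda)^2=\sup_{h\neq0}\frac{(\lambda^\top D\chi\,h)^2}{h^\top Jh}=\lambda^\top D\chi\,J^{-1}D\chi^\top\lambda.\qquad\square$$

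**Proof of Corollary 5.6.** Let $r$ be the right side. Every feasible $T$ has $|\mathbb E_\theta T-\mathbb E_{\theta'}T|\le L\rho_\Theta(\theta,\theta')$ by Theorem 4.1. Its maximal absolute bias is therefore at least $r$.

For the upper bound, we first check that $\rho_\Theta$ is l.s.c. Any submodel can be reparametrized to have constant speed. By (2.1), submodels with bounded constant speed have equi-Lipschitz coordinates $P_{\theta_t}f_j$. Arzelà–Ascoli gives uniformly convergent subsequences, and (2.2) passes to the limit.

It follows that
$$\phi(\theta)=r+\inf_{\theta'}\{\chi(\theta')+L\rho_\Theta(\theta,\theta')\}$$
is l.s.c. It has the constant upper gradient $L$ and satisfies $|\phi-\chi|\le r$. Proposition 5.4 with $h_l=\chi$ gives $F$ such that $|F-\chi|\le r+\delta$ and $\|dF\|_\theta\le L+\delta(1+L)$. By (B.9), the estimator
$$\frac{L}{L+2\delta(1+L)}F(\bar P_n)$$
is feasible for large $n$. Let $n\to\infty$ and then $\delta\to0$. $\square$

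**Proof of Corollary 5.7.** Suppose that a sequence has finite lower limit $B^2$, and put $g_n=\|\psi_{\theta,T_n}\|_\theta$. A subsequence converges weakly in $L^2(\pi)$ to some $g$ with $\|g\|_{L^2}\le B$. By Mazur's lemma, there are convex combinations $\tilde g_j$ of its tails with $\sum_j\|\tilde g_j-g\|_{L^2}\le\delta$.

The corresponding combinations of the means converge pointwise to $\chi$. Hence $\sup_j\tilde g_j$ is an upper gradient of $\chi$, with norm at most $B+\delta$. This proves the lower bound.

Conversely, if the infimum on the right is finite, the Vitali–Carathéodory theorem provides a minimizing sequence of l.s.c. upper gradients $g_j$. Apply Proposition 5.4 to $g_j$ with $\delta=1/j$ and take the diagonal estimator. If the infimum is infinite, any asymptotically unbiased sequence attains it, and one exists by Theorem 5.3. $\square$

**Proof of Corollary 5.8.** Assume (a), and cover $A$ by increasing closed nowhere dense sets $A_j$. Let $g_j=0$ on $A_j$ and $g_j=\infty$ elsewhere. A submodel with distinct endpoints crosses an interval disjoint from $A_j$, and $\int v>0$ during that crossing. So $g_j$ is an l.s.c. upper gradient, and Theorem 5.3 gives (b). Clearly (b) implies (c).

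Under (c), Theorem 5.3 shows that $A$ is covered by the closed sets
$$\{\theta\in K_j:g_j(\theta)\le(1-1/l)J(\theta)^{-1/2}\},\qquad j,l\in\mathbb N .$$
If one of them contained an interval, the straight path across that interval would violate the upper gradient inequality, by Lemma 2.3(a). Thus $A$ is meagre. $\square$

### B.4 Proof from Section 6

**Proof of Theorem 6.1.** For bounded Borel $T$, write $T^\varepsilon(x)=\mathbb E\,T(x+\varepsilon Z)$. This function belongs to $\mathcal C_n$.

*Necessity.* Fix $\lambda$, and let $T$ be $\lambda^\top T_n$ clipped to an interval containing the range of $\lambda^\top\chi$. Clipping does not increase the $\varepsilon$-sensitivity. We have $\mathbb E_\theta T\to\lambda^\top\chi(\theta)$. Since $\mathbb E_\theta|T(X+\varepsilon_nZ)-T(X)|^2\to0$, the mean $\mathbb E_\theta T^{\varepsilon_n}$ has the same limit.

For (a), use the identity
$$\nabla T^\varepsilon(x)=\varepsilon^{-1}\mathbb E\big[(T(x+\varepsilon Z)-T(x))Z\big].$$
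Bessel's inequality gives $\mathbb S_\theta(T^\varepsilon)\le\mathbb S_{\theta,\varepsilon}(T)$. Apply Theorem 4.1 to $T^{\varepsilon_n}$ and let $n\to\infty$.

For (b), the model $\{P_\theta^\varepsilon\}$ is identifiable, by Fourier transformation, and has densities. Couple $P_\theta^\varepsilon$ with itself by adding two independent noises to one draw from $P_\theta$. Proposition 3.2(b) shows that
$$\mathbb U_\theta(T)=\varepsilon^{-2}\,\mathbb E_\theta\operatorname{Var}\big(T(X+\varepsilon Z)\mid X\big)$$
is an instability for (6.1). Since $\mathbb U_\theta(T)\le\mathbb S_{\theta,\varepsilon}(T)$, Lemma 4.2 gives the Cramér–Rao inequalities in the limit.

*Sufficiency in (a).* For a fixed polynomial functional $F$ and $|\lambda|=1$, the Hessian of $T=\lambda^\top F(\bar P_n)$ on $(\mathbb R^d)^n$ has operator norm at most $C_F/n$. Taylor's formula therefore gives
$$(n\mathbb S_{\theta,\varepsilon}(T))^{1/2}\le(n\mathbb S_\theta(T))^{1/2}+C_F'\,\varepsilon\sqrt n .$$
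Use the diagonal estimator from Theorem 5.1, with $n_j$ so large that the last term is at most $1/j$ for $n\ge n_j$.

*Sufficiency in (b).* Apply Theorem 5.1 to the noisy model, obtaining estimators $R_n$. By taking $n_j$ large, we may assume $|R_n|\le n$ for all large $n$.

The clean and noisy models are disjoint compact subsets of $\mathbb R^{\mathbb N}$. Their projections onto finitely many coordinates are therefore disjoint. Let $B_n$ be the set of samples whose empirical means in these coordinates are closer to the noisy projection than to the clean one. Define $T_n=R_n$ on $B_n$ and $T_n=R_n^\varepsilon$ elsewhere.

By Hoeffding's inequality, $X\notin B_n$ and $X+\varepsilon Z\in B_n$ with probability at least $1-Ce^{-cn}$, uniformly in $\theta$. On this event,
$$T_n(X)=\mathbb E[R_n(X+\varepsilon Z)\mid X],\qquad T_n(X+\varepsilon Z)=R_n(X+\varepsilon Z).$$
Hence $T_n$ is consistent, and for $|\lambda|=1$,
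$$\mathbb S_{\theta,\varepsilon}(\lambda^\top T_n)\le\mathbb U_\theta(\lambda^\top R_n)+O(n^2e^{-cn}).$$
This gives (5.1) for the $\varepsilon$-sensitivity. $\square$
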